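\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\sbst}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Squares of hereditarily Lindel\"of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the spread and the hereditary Lindel\"of number of a function space $C_p(X)$ may increase when the space is squared, and that they never increase by more than one cardinal. Under the Continuum Hypothesis, there is a compact space $K$ such that $C_p(K)$, and even the Banach space $C(K)$ in its weak topology, is hereditarily Lindel\"of, while $C_p(K)^2$ has an uncountable discrete subspace. This settles two problems from Arhangel'skii's 1990 list, which go back to the work of Velichko.
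\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Tychonoff and cardinal functions take infinite values. For spaces $X$ and $M$, $C_p(X,M)$ is the set of continuous maps from $X$ to $M$ with the topology of pointwise convergence, and $C_p(X)=C_p(X,\R)$. Thus, $C_p(X)^2=C_p(X,\R^2)$ and $C_p(X)^\omega=C_p(X,\R^\omega)$.

\begin{defn}
Let $Z$ be a space.
\begin{enumerate}
\item The \emph{spread} $s(Z)$ is the least $\lambda$ such that every discrete subspace of $Z$ has size at most $\lambda$.
\item The \emph{hereditary Lindel\"of number} $\hl(Z)$ is the least $\lambda$ such that every open cover of every subspace of $Z$ has a subcover of size at most $\lambda$.
\item The \emph{hereditary density} $\hd(Z)$ is the least $\lambda$ such that every subspace of $Z$ has a dense subset of size at most $\lambda$.
\end{enumerate}
\end{defn}

We will handle the first two of these by means of sequences.

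\begin{defn}
A sequence $(z_\alpha)_{\alpha\in I}$ in $Z$, indexed by a set of ordinals, is:
\begin{enumerate}
\item \emph{discrete} if there are open sets $U_\alpha\ni z_\alpha$ such that $z_\beta\notin U_\alpha$ whenever $\beta\neq\alpha$;
\item \emph{right-separated} if there are open sets $U_\alpha\ni z_\alpha$ such that $z_\beta\notin U_\alpha$ whenever $\beta>\alpha$.
\end{enumerate}
In both cases, the sets $U_\alpha$ are called \emph{witnesses}.
\end{defn}

As is well known, $s(Z)\le\lambda$ if and only if $Z$ has no discrete sequence of length $\lambda^+$, and $\hl(Z)\le\lambda$ if and only if $Z$ has no right-separated sequence of length $\lambda^+$. In particular, $s(Z)\le\hl(Z)$.

For function spaces, these cardinals obey a duality that originates with Zenor \cite{Zenor} and Velichko \cite{Vel}. Accounts of it can be found in \cite[Section II.5]{ArhBook} and \cite{Tka}. For every space $X$,
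\begin{gather*}
\hd(C_p(X))=\hd(C_p(X)^\omega)=\hl(X^\omega),\\
\hd(X^2)\le\hl(C_p(X))\le\hl(C_p(X)^2)=\hl(C_p(X)^\omega)=\hd(X^\omega).
\end{gather*}
The second line leaves a gap between $C_p(X)$ and its square, and the same gap occurs for the spread. The resulting questions about finite powers are Problems 18 and 19 in Arhangel'skii's list \cite{ArhProb} (numbers 1043 and 1044 of that volume). They were recalled recently by Reznichenko \cite{Rez}. We state them in both their countable and their general forms.

\begin{prob}\label{hlprob}
If $C_p(X)$ is hereditarily Lindel\"of, must $C_p(X)^2$ be hereditarily Lindel\"of? Is $\hl(C_p(X)^2)=\hl(C_p(X))$ for all $X$?
\end{prob}

\begin{prob}\label{sprob}
If $C_p(X)$ has countable spread, must $C_p(X)^2$ have countable spread? Is $s(C_p(X)^2)=s(C_p(X))$ for all $X$?
\end{prob}

All earlier results known to us are positive. The two equalities hold when $X$ is zero-dimensional, and when $X$ has a $G_\delta$-diagonal (see \cite{ArhBook, Tka}). In particular, the metrizable space of Krupski and Marciszewski \cite{KM}, for which $C_p(X)$ is not homeomorphic to its square, is of no help here. There is also a consistency result. Let \textsf{SA} be the assertion that every regular space of countable spread is hereditarily Lindel\"of. Todor\v{c}evi\'c \cite{Tod83} proved that \textsf{SA} is consistent with ZFC.

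\begin{thm}[Arhangel'skii \cite{Arh89}]\label{SA}
Assume \textsf{SA}. If $C_p(X)$ has countable spread, then $C_p(X)^\omega$ is hereditarily Lindel\"of.
\end{thm}

The following standard argument shows what a counterexample must avoid: the points that define the witnesses must not be kept apart by fixed open sets. We will need it in Section \ref{mainsec}.

\begin{lem}\label{transfer}
Let $n\ge1$, let $O_0,\dots,O_{n-1}\sbst X$ be pairwise disjoint open sets, and let $B_0,\dots,B_{n-1}\sbst M$ be open. Suppose that $(f_\alpha)_{\alpha\in I}$ is a discrete (respectively, right-separated) sequence in $C_p(X,M)$, with witnesses
\begin{equation}\label{witness}
U_\alpha=\{f : f(x_{\alpha,i})\in B_i\text{ for all }i<n\}.
\end{equation}
If $x_{\alpha,i}\in O_i$ for all $\alpha$ and $i$, then $C_p(X)$ has a discrete (respectively, right-separated) sequence indexed by $I$.
\end{lem}
\begin{proof}
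Take $g_\alpha\in C(X)$ which equals $1$ at the points $x_{\alpha,i}$, $i<n$, and vanishes outside $\bigcup_{i<n}(O_i\cap f_\alpha^{-1}[B_i])$. Let
$$V_\alpha=\{g : g(x_{\alpha,i})>0\text{ for all }i<n\}.$$
If $g_\beta\in V_\alpha$ then, the sets $O_i$ being disjoint, $x_{\alpha,i}\in f_\beta^{-1}[B_i]$ for all $i$. That is, $f_\beta\in U_\alpha$. Hence the sets $V_\alpha$ are witnesses for $(g_\alpha)_{\alpha\in I}$.
\end{proof}

We show that the general forms of Problems \ref{hlprob} and \ref{sprob} have negative answers in ZFC, and we determine how far the equalities can fail (Theorem \ref{main}). For every $X$,
$$s(C_p(X)^\omega)\le s(C_p(X))^+\quad\text{and}\quad\hl(C_p(X)^\omega)\le\hl(C_p(X))^+.$$
For every regular uncountable $\lambda$, there is $X$ with
$$s(C_p(X))=\hl(C_p(X))=\lambda,\qquad s(C_p(X)^2)=\hl(C_p(X)^2)=\lambda^+.$$

By Theorem \ref{SA}, the case $\lambda=\aleph_0$ cannot be obtained in ZFC. We obtain it from the Continuum Hypothesis, with a \emph{compact} space, and with the weak topology of the Banach space of continuous functions in place of the pointwise one (Theorem \ref{compact}). Thus, the countable forms of both problems are independent of ZFC.

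Our method comes from the construction, by Machura, Shelah, and Tsaban \cite{MST}, of a Menger-bounded group whose square is not Menger-bounded. Their generators come in pairs, and the pairs witness the failure in the square. On each interval of a suitable partition, a pair is made to satisfy one linear equation, and every equation is scheduled many times. A single element of the group involves a single linear form in each pair, and so it cannot detect that the pair is large. We keep this scheme, and replace the linear algebra by the intermediate value theorem. Our pairs are maps into a triod in the plane. Each of them is the identity on one designated triod in $X$, and maps every other designated triod into an arc. A dense set of ways to fold the triod into an arc is scheduled, and a single real-valued function cannot tell the identity from a suitable fold.

The scheduling is done with known tools: Kunen's technique in Section \ref{CHsec}, and Shelah's colorings in Section \ref{mainsec}. The second of these does not yield compact spaces, and we leave the following open.

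\begin{prob}
Is there, in ZFC, a compact space $K$ such that $s(C_p(K))<s(C_p(K)^2)$?
\end{prob}

\section{Reducing the question to systems of folds}

Let $u_0,u_1,u_2\in\R^2$ be the cube roots of unity. The \emph{triod} $W$ is the union of the three segments $[0,u_j]$, its \emph{legs}. A \emph{fold} is a continuous map $r:W\to W$ such that $r(0)=0$ and the range of $r$ is contained in the union of two legs. A composition of folds is a fold, and so is the constant map $\zero$ with value $0$. The folds form a separable space in the uniform metric. Fix a countable dense set $\cR$ of folds which contains $\zero$ and is closed under composition. We write $\|\cdot\|$ for the supremum norm.

\begin{lem}\label{fold}
Let $\vphi\in C(W)$, let $\mu$ be a finite Borel measure on $W$, and let $\eps>0$. There is $r\in\cR$ such that $\int|\vphi\circ r-\vphi|\,d\mu<\eps$.
\end{lem}
\begin{proof}
Let $J$ be a union of two legs which contains a maximum point and a minimum point of $\vphi$. Then $J$ is an arc, and therefore $\vphi[J]=\vphi[W]$.

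Fix $\delta>0$. Partition $W\setminus\{0\}$ into finitely many Borel sets on each of which $\vphi$ varies by less than $\delta$. By the regularity of $\mu$, we can shrink these to disjoint compact sets $C_1,\dots,C_m$ such that $\{0\}\cup C_1\cup\dots\cup C_m$ has complement of measure less than $\delta$. Discard those which are empty, and pick $v_l\in J$ with $\vphi(v_l)\in\vphi[C_l]$. By Tietze's theorem, there is a continuous $r:W\to J$ such that $r(0)=0$ and $r$ equals $v_l$ on each $C_l$. This is a fold, and
$$\int|\vphi\circ r-\vphi|\,d\mu\le\delta\mu(W)+2\delta\|\vphi\|,$$
which is less than $\eps$ if $\delta$ is small. As $\vphi$ is uniformly continuous, we may replace $r$ by a nearby element of $\cR$.
\end{proof}

For the rest of this section, $\kappa$ is a regular uncountable cardinal.

\begin{defn}
A \emph{folding system} on $\kappa$ is a family $h=(h_{\gamma,\xi})_{\gamma,\xi<\kappa}$ of maps from $W$ to $W$ such that
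$$h_{\gamma,\xi}=\zero\ \text{ if }\xi<\gamma,\qquad h_{\gamma,\gamma}=\id,\qquad h_{\gamma,\xi}\in\cR\ \text{ if }\xi>\gamma.$$
For $\gamma<\kappa$, define $p_\gamma:W\to W^\kappa$ by $p_\gamma(w)=(h_{\gamma,\xi}(w))_{\xi<\kappa}$. The space of the system is
$$X_h=\bigcup_{\gamma<\kappa}p_\gamma[W]\sbst W^\kappa.$$
\end{defn}

Each $p_\gamma$ is an embedding. Thus, $X_h$ is a union of $\kappa$ triods, whose common center is the point $\bar 0$ with all coordinates zero.

\begin{defn}\label{rich}
A folding system $h$ on $\kappa$ is \emph{rich} if the following holds for each $n\ge1$. Suppose that we are given
\begin{enumerate}
\item pairwise disjoint sets $\{\gamma(\alpha,0)<\dots<\gamma(\alpha,n-1)\}\sbst\kappa$, for $\alpha<\kappa$;
\item finite sets $D_\alpha\sbst\kappa$, for $\alpha<\kappa$; and
\item folds $r_0,\dots,r_{n-1}\in\cR$.
\end{enumerate}
Then there are $\alpha<\beta<\kappa$ such that
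\begin{equation}\label{imitate}
h_{\gamma(\alpha,i),\xi}=h_{\gamma(\beta,i),\xi}\circ r_i\qquad\text{for all }i<n\text{ and }\xi\in D_\beta.
\end{equation}
\end{defn}

Equation \eqref{imitate} says that, on the coordinates in $D_\beta$, the triods of the $\alpha$-th group look like folded copies of the triods of the $\beta$-th group. The next theorem reduces our task to the construction of rich systems.

\begin{thm}\label{reduction}
Let $h$ be a folding system on $\kappa$, and let $X=X_h$.
\begin{enumerate}
\item Both $C_p(X)^2$ and $X^3$ have discrete subspaces of size $\kappa$.
\item If $h$ is rich, then $C_p(X)$ has no right-separated sequence of length $\kappa$.
\item If $h$ is rich, $\kappa=\omega_1$, and $X$ is compact, then the Banach space $C(X)$ is hereditarily Lindel\"of in its weak topology.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $e_\xi:X\to W\sbst\R^2$ be the projection on the $\xi$-th coordinate, and let $B_j$ be the open disc of radius $1/2$ about $u_j$. The disc $B_j$ meets only the $j$-th leg, so no fold $r$ satisfies $r(u_j)\in B_j$ for all three $j$. As $e_\xi(p_\gamma(u_j))=h_{\gamma,\xi}(u_j)$, we have
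$$(\forall j<3)\ e_\xi(p_\gamma(u_j))\in B_j\quad\Longleftrightarrow\quad\gamma=\xi.$$
For fixed $\gamma$, the left-hand side is an open condition on $e_\xi\in C_p(X,\R^2)$. For fixed $\xi$, it is an open condition on $(p_\gamma(u_0),p_\gamma(u_1),p_\gamma(u_2))\in X^3$. This gives the two discrete subspaces.

\medskip

Assume now that $h$ is rich. Both remaining items follow from one statement.

\subsubsection*{Claim}
Let $\eps>0$. For each $\alpha<\kappa$, let $g_\alpha\in C(X)$, let $a_\alpha\sbst\kappa$ be finite, and let $\mu_\alpha$ be a finite Borel measure on $W$. Then there are $\alpha<\beta$ such that
\begin{equation}\label{close}
\int|g_\beta\circ p_\gamma-g_\alpha\circ p_\gamma|\,d\mu_\alpha<\eps\qquad\text{for all }\gamma\in a_\alpha.
\end{equation}

To prove this, we pass several times to subsequences of length $\kappa$. First, we may assume that $\mu_\alpha(W)\le L$ for some $L$ and all $\alpha$. Let $\delta=\eps/(2L+1)$. Next, we may assume that the sets $a_\alpha$ form a $\Delta$-system with root $a$, and that
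$$a_\alpha\setminus a=\{\gamma(\alpha,0)<\dots<\gamma(\alpha,n-1)\}$$
with $n$ independent of $\alpha$. Put $\vphi_{\alpha,i}=g_\alpha\circ p_{\gamma(\alpha,i)}$. Since $C(W)$ is separable, we may assume that for all $\alpha$ and $\beta$,
\begin{align}
\|g_\beta\circ p_\gamma-g_\alpha\circ p_\gamma\|&<\delta\qquad(\gamma\in a),\label{root}\\
\|\vphi_{\beta,i}-\vphi_{\alpha,i}\|&<\delta\qquad(i<n).\label{nonroot}
\end{align}
Finally, by Lemma \ref{fold} and the countability of $\cR$, we may assume that there are $r_0,\dots,r_{n-1}\in\cR$ such that for all $\alpha$ and $i$,
\begin{equation}\label{folded}
\int|\vphi_{\alpha,i}\circ r_i-\vphi_{\alpha,i}|\,d\mu_\alpha<\delta.
\end{equation}
By \eqref{root}, the inequality in \eqref{close} holds for $\gamma\in a$, whatever $\alpha$ and $\beta$ are. So assume that $n\ge1$.

The set $Y_\alpha=\bigcup_{i<n}p_{\gamma(\alpha,i)}[W]$ is compact. Cover it by finitely many basic open subsets of $X$ on each of which $g_\alpha$ varies by less than $\delta$, and let $D_\alpha$ be the finite set of coordinates on which these sets depend. Then
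\begin{equation}\label{modulus}
y\in Y_\alpha,\ x\in X,\ x\rest D_\alpha=y\rest D_\alpha\quad\Longrightarrow\quad|g_\alpha(x)-g_\alpha(y)|<\delta.
\end{equation}
Take $\alpha<\beta$ satisfying \eqref{imitate}, and fix $i<n$. For each $w\in W$, the point $p_{\gamma(\alpha,i)}(w)$ agrees on $D_\beta$ with $p_{\gamma(\beta,i)}(r_i(w))\in Y_\beta$. By \eqref{modulus} for $\beta$,
$$\|g_\beta\circ p_{\gamma(\alpha,i)}-\vphi_{\beta,i}\circ r_i\|\le\delta.$$
Together with \eqref{nonroot}, this gives $\|g_\beta\circ p_{\gamma(\alpha,i)}-\vphi_{\alpha,i}\circ r_i\|\le2\delta$. By \eqref{folded},
$$\int|g_\beta\circ p_{\gamma(\alpha,i)}-\vphi_{\alpha,i}|\,d\mu_\alpha<2\delta L+\delta=\eps.$$
The Claim is proved.

\medskip

(2) Suppose that $(g_\alpha)_{\alpha<\kappa}$ is right-separated in $C_p(X)$. Passing to a subsequence, we find $\eps>0$ and finite sets $F_\alpha\sbst X$ such that, whenever $\alpha<\beta$, $|g_\beta(x)-g_\alpha(x)|\ge\eps$ for some $x\in F_\alpha$. Take finite sets $a_\alpha\sbst\kappa$ and $E_\alpha\sbst W$ with $F_\alpha\sbst\bigcup_{\gamma\in a_\alpha}p_\gamma[E_\alpha]$, and let $\mu_\alpha$ be the counting measure of $E_\alpha$. Then \eqref{close} fails for all $\alpha<\beta$, contrary to the Claim.

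\medskip

(3) The open sets $\{x\in X : x(\xi)\neq0\}$, $\xi<\omega_1$, cover $X\setminus\{\bar0\}$, and the $\xi$-th of them is contained in $\bigcup_{\gamma\le\xi}p_\gamma[W]$. Hence each compact subset of $X\setminus\{\bar0\}$ is covered by countably many of the triods $p_\gamma[W]$. By inner regularity, each finite positive Radon measure on $X$ is carried by countably many of these triods.

Suppose that $(g_\alpha)_{\alpha<\omega_1}$ is right-separated in the weak topology. We may take each witness to be defined by finitely many signed Radon measures. Let $\nu_\alpha$ be the sum of their variations. Passing to a subsequence, we find $\eps,L>0$ such that $\|g_\alpha\|\le L$ for all $\alpha$, and
$$\int|g_\beta-g_\alpha|\,d\nu_\alpha\ge\eps\qquad\text{whenever }\alpha<\beta.$$
Choose nonempty finite sets $a_\alpha\sbst\omega_1$ such that the complement of $\bigcup_{\gamma\in a_\alpha}p_\gamma[W]$ has $\nu_\alpha$-measure less than $\eps/(4L)$. We may assume that they all have the same size $k$. For Borel sets $E\sbst W$, let $\mu_\alpha(E)=\sum_{\gamma\in a_\alpha}\nu_\alpha(p_\gamma[E])$. Applying the Claim with $\eps/(2k)$, we obtain $\alpha<\beta$ such that
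$$\int|g_\beta-g_\alpha|\,d\nu_\alpha\le2L\cdot\frac{\eps}{4L}+\sum_{\gamma\in a_\alpha}\int|g_\beta\circ p_\gamma-g_\alpha\circ p_\gamma|\,d\mu_\alpha<\eps,$$
a contradiction.
\end{proof}

\section{A compact example}\label{CHsec}

We treat the countable forms of the problems first. Here the folds can be scheduled by hand, and no partition theorem is needed. Section \ref{mainsec} can be read independently of this one.

\begin{thm}[$\mathsf{CH}$]\label{compact}
There is a compact space $K$ such that $C(K)$ is hereditarily Lindel\"of in its weak topology, and hence $C_p(K)$ is hereditarily Lindel\"of, but $C_p(K)^2$ has an uncountable discrete subspace.
\end{thm}

The plan is as follows. We attach a point of the Cantor set to each countable ordinal, and define the maps $h_{\eta,\xi}$ by recursion on $\xi$. The complement of the point attached to $\xi$ is partitioned into countably many clopen annuli. For the triods whose points lie in a given annulus, the $\xi$-th coordinate is one earlier coordinate followed by one fold. These annuli take the place of the intervals in \cite{MST}.

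Whatever folds are used, a triod attached near the point of $\gamma$ will look, on any prescribed finite set of coordinates, like a folded copy of the $\gamma$-th triod. This makes the space compact. To make the system rich, we use the annuli to serve countably many requests, each of them infinitely often with each fold. The treatment of tuples, one entry at a time, follows Kunen's construction of a nonmetrizable scattered compact space all of whose finite powers are hereditarily separable (see \cite{Neg}, and \cite{JKR} for the underlying technique).

\begin{proof}[Proof of Theorem \ref{compact}]
By Theorem \ref{reduction}, it suffices to find a rich folding system $h$ on $\omega_1$ such that $K=X_h$ is compact.

Using \textsf{CH}, list $2^\omega=\{z_\gamma : \gamma<\omega_1\}$ without repetitions. For $\eta\ne\gamma$, let $\Delta(\eta,\gamma)$ be the least $m$ with $z_\eta(m)\neq z_\gamma(m)$, and let $\Delta(\gamma,\gamma)=\infty$. Using \textsf{CH} again, let $\{A_\zeta : \zeta<\omega_1\}$ list all nonempty countable subsets of the sets $(\omega_1)^n$, $n\ge1$.

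At step $\xi$, we define $h_{\eta,\xi}$ for all $\eta<\omega_1$. We always put $h_{\xi,\xi}=\id$. At step $0$, we put $h_{\eta,0}=\zero$ for $\eta>0$. At step $\xi>0$, we will choose ordinals $\xi[m]<\xi$ and folds $r_{\xi,m}\in\cR$, for $m<\omega$, and put
\begin{equation}\label{recursion}
h_{\eta,\xi}=r_{\xi,m}\circ h_{\eta,\xi[m]}\qquad\text{if }\eta\neq\xi\text{ and }\Delta(\eta,\xi)=m.
\end{equation}
By induction, this map belongs to $\cR$, and it equals $\zero$ when $\eta>\xi$. So any such choices produce a folding system. Once step $\xi$ is complete, define, for $m<\omega$ and $r\in\cR$,
$$N(\xi,m,r)=\{\eta<\xi : \Delta(\eta,\xi)\ge m\text{ and }h_{\eta,\xi}=r\}.$$

We now describe the choices at step $\xi>0$. A \emph{request} is a set of the form
$$E=\xi\cap\left\{a_j :
\begin{array}{l}
(a_0,\dots,a_{n-1})\in A_\zeta,\\
a_i\in N(b_i,m,r_i)\text{ for }i<j,\\
z_{a_i}\rest m=t_i\text{ for }j<i<n
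\end{array}\right\},$$
where $\zeta<\xi$, $A_\zeta\sbst(\omega_1)^n$, $j<n$, $m<\omega$, and the remaining parameters satisfy $b_i<\xi$, $r_i\in\cR$, and $t_i\in2^m$. The requests depend only on earlier steps, and there are countably many of them. A request $E$ is \emph{active} if $\{\Delta(\eta,\xi) : \eta\in E\}$ is unbounded in $\omega$.

If there are active requests, let $(E_l,q_l)$, $l<\omega$, list the pairs consisting of an active request and an element of $\cR$, each pair infinitely many times. Choose $\eta_l\in E_l$ so that the numbers $m_l=\Delta(\eta_l,\xi)$ are strictly increasing, and put
$$\xi[m_l]=\eta_l,\qquad r_{\xi,m_l}=q_l.$$
For each $m$ not treated in this way, put $\xi[m]=0$ and $r_{\xi,m}=\zero$. By \eqref{recursion}, $h_{\eta_l,\xi}=q_l\circ h_{\eta_l,\eta_l}=q_l$. Consequently,
\begin{equation}\label{served}
E\cap N(\xi,m,r)\neq\emptyset\quad\text{for all active }E,\text{ all }m<\omega,\text{ and all }r\in\cR.
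\end{equation}

\subsubsection*{Nearby triods are folded copies}
We show that for all $\gamma,\xi<\omega_1$ there is $m<\omega$ such that, for all $\eta<\omega_1$,
\begin{equation}\label{coherent}
\Delta(\eta,\gamma)\ge m\quad\Longrightarrow\quad h_{\eta,\xi}=h_{\gamma,\xi}\circ h_{\eta,\gamma}.
\end{equation}
Fix $\gamma$, and argue by induction on $\xi$. If $\xi=\gamma$, any $m$ will do. Otherwise, let $k=\Delta(\gamma,\xi)$, and consider only those $\eta$ with $\Delta(\eta,\gamma)>k$. For these, $\eta\neq\xi$ and $\Delta(\eta,\xi)=k$. If $\xi=0$, both sides of the required equality are $\zero$. If $\xi>0$, then by \eqref{recursion},
$$h_{\eta,\xi}=r_{\xi,k}\circ h_{\eta,\xi[k]}\quad\text{and}\quad h_{\gamma,\xi}=r_{\xi,k}\circ h_{\gamma,\xi[k]}.$$
So \eqref{coherent} follows from the induction hypothesis for $\xi[k]$.

\subsubsection*{$K$ is compact}
The map $(\eta,w)\mapsto p_\eta(w)$ sends $\omega_1\times W$ onto $K$. It therefore suffices to show that it has a limit in $K$ along each ultrafilter $\cU$ on $\omega_1\times W$. Along $\cU$, the points $z_\eta$ converge to an element of $2^\omega$, say $z_\gamma$, and the points $h_{\eta,\gamma}(w)$ converge to some $v\in W$. Fix $\xi$. By \eqref{coherent}, $h_{\eta,\xi}(w)=h_{\gamma,\xi}(h_{\eta,\gamma}(w))$ for $\cU$-almost all $(\eta,w)$. Hence $h_{\eta,\xi}(w)$ converges to $h_{\gamma,\xi}(v)$. As $\xi$ was arbitrary, $p_\eta(w)$ converges to $p_\gamma(v)\in K$.

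\subsubsection*{The system is rich}
Let $\gamma(\alpha,i)$, $D_\alpha$, and $r_i$ be as in Definition \ref{rich}. There are only countably many tuples of finite binary sequences. So there is $\delta<\omega_1$ such that, for all $\beta<\omega_1$ and $m<\omega$, some $\alpha<\delta$ satisfies $\Delta(\gamma(\alpha,i),\gamma(\beta,i))\ge m$ for all $i<n$. Let
$$A=\{(\gamma(\alpha,0),\dots,\gamma(\alpha,n-1)) : \alpha<\delta\},$$
and take $\zeta$ with $A=A_\zeta$. The given tuples are pairwise disjoint, so we can choose $\beta\ge\delta$ such that $\gamma(\beta,0)$ is greater than $\zeta$ and than all ordinals occurring in $A$. Write $b_i=\gamma(\beta,i)$.

We prove the following by induction on $j\le n$:
\begin{quote}
$(*)_j$ For each $m$, there is $(a_0,\dots,a_{n-1})\in A$ such that $a_i\in N(b_i,m,r_i)$ for $i<j$, and $\Delta(a_i,b_i)\ge m$ for $j\le i<n$.
\end{quote}
The choice of $\delta$ gives $(*)_0$. Assume $(*)_j$, where $j<n$, and fix $m$. Let $E$ be the request at step $b_j$ whose parameters are $\zeta$, $j$, $m$, the $b_i$ and $r_i$ for $i<j$, and $t_i=z_{b_i}\rest m$ for $j<i<n$. This is legitimate, since $\zeta<b_j$ and $b_i<b_j$ for $i<j$. For each $m'\ge m$, the tuple provided by $(*)_j$ for $m'$ has $a_j\in E$ and $\Delta(a_j,b_j)\ge m'$. Thus, $E$ is active. By \eqref{served}, $E$ meets $N(b_j,m,r_j)$, and this gives $(*)_{j+1}$ for $m$.

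Now take $m$ so large that \eqref{coherent} holds for all $\gamma\in\{b_0,\dots,b_{n-1}\}$ and all $\xi\in D_\beta$. By $(*)_n$, there is $\alpha<\delta\le\beta$ such that $\gamma(\alpha,i)\in N(b_i,m,r_i)$ for all $i<n$. Then for $i<n$ and $\xi\in D_\beta$,
$$h_{\gamma(\alpha,i),\xi}=h_{b_i,\xi}\circ h_{\gamma(\alpha,i),b_i}=h_{\gamma(\beta,i),\xi}\circ r_i,$$
which is \eqref{imitate}.
\end{proof}

The weak topology is finer than the pointwise one. So, under \textsf{CH}, $C(K)$ is a Banach space that is hereditarily Lindel\"of in its weak topology, and whose square is not. Combining Theorems \ref{SA} and \ref{compact}, we obtain the following.

\begin{cor}
Each of the following statements is independent of ZFC, and remains so when restricted to compact $X$.
\begin{enumerate}
\item If $C_p(X)$ is hereditarily Lindel\"of, then so is $C_p(X)^2$.
\item If $C_p(X)$ has countable spread, then so does $C_p(X)^2$.\qed
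\end{enumerate}
\end{cor}

\section{The main theorem}\label{mainsec}

Above $\aleph_1$, the schedule can be taken from a coloring that exists in ZFC. Colorings of this kind are a standard source of spaces that are right-separated and have small hereditary density \cite{Roi, Tod89}. We state precisely what we use.

\begin{defn}\label{pr}
Let $\lambda$ be an infinite cardinal. A coloring $c:[\lambda^+]^2\to\lambda$ is \emph{strong} if the following holds. For each $k\ge1$, each family $\cA$ of $\lambda^+$ pairwise disjoint $k$-element subsets of $\lambda^+$, and each color $\tau<\lambda$, there are $a,b\in\cA$ such that $\max a<\min b$ and $c(\gamma,\xi)=\tau$ for all $\gamma\in a$ and $\xi\in b$.
\end{defn}

The existence of such a coloring is the principle $\mathrm{Pr}_1(\lambda^+,\lambda^+,\lambda,\aleph_0)$. Shelah proved in ZFC that it holds, even with $\lambda^+$ colors, for every regular uncountable $\lambda$. See \cite{Sh97}, where the last case $\lambda=\aleph_1$ is settled, and \cite{Rinot} for a uniform proof.

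We also use the free set theorem \cite{Haj}, in the following form. If $\Gamma(\beta)\sbst\lambda^{++}\setminus\{\beta\}$ and $|\Gamma(\beta)|\le\lambda$ for each $\beta<\lambda^{++}$, then there is $I\sbst\lambda^{++}$ of size $\lambda^{++}$ such that $\alpha\notin\Gamma(\beta)$ for all $\alpha,\beta\in I$.

\begin{lem}\label{richexists}
If there is a strong coloring $c:[\lambda^+]^2\to\lambda$, then there is a rich folding system on $\lambda^+$.
\end{lem}
\begin{proof}
Let $\kappa=\lambda^+$. We begin with Shelah's standard passage from constant patterns to arbitrary ones \cite[Chapter III]{ShCA}. Fix distinct $y_\gamma\in2^\lambda$, $\gamma<\kappa$. There are $\lambda$ pairs $(S,F)$ such that $S\sbst\lambda$ is finite and $F:2^S\times2^S\to\cR$. So we may regard these pairs as the colors of $c$. For $\gamma<\xi$, put
$$h_{\gamma,\xi}=F(y_\gamma\rest S,\,y_\xi\rest S),\qquad\text{where }(S,F)=c(\gamma,\xi).$$
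This determines a folding system. Write $a(l)$ for the $l$-th element of a finite set $a$ of ordinals, counting from $0$. We claim the following.
\begin{quote}
$(\dagger)$ Let $\cA$ be as in Definition \ref{pr}, and let $q_{j,l}\in\cR$ for $j,l<k$. Then there are $a,b\in\cA$ such that $\max a<\min b$ and $h_{a(j),b(l)}=q_{j,l}$ for all $j,l<k$.
\end{quote}
Indeed, for each $a\in\cA$ there is a finite $S\sbst\lambda$ such that the restrictions $t_l=y_{a(l)}\rest S$, $l<k$, are distinct. Shrinking $\cA$, we may assume that $S$ and the $t_l$ do not depend on $a$. Take $F$ with $F(t_j,t_l)=q_{j,l}$, and apply Definition \ref{pr} to the color $(S,F)$.

Now let $\gamma(\alpha,i)$, $D_\alpha$, and $r_i$ be as in Definition \ref{rich}. Enlarging $D_\alpha$, we may assume that it contains all $\gamma(\alpha,i)$. Passing to a subsequence of length $\kappa$, we arrange that:
\begin{enumerate}
\item[(a)] The sets $D_\alpha$ form a $\Delta$-system with root $D$, and the sets $a_\alpha=D_\alpha\setminus D$ have a common size $k$.
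\item[(b)] There are $j_0<\dots<j_{n-1}<k$ such that $\gamma(\alpha,i)=a_\alpha(j_i)$ for all $\alpha$ and $i$.
\item[(c)] Every element of $D$ is below every element of each $a_\alpha$, and $\max a_\alpha<\min a_\beta$ whenever $\alpha<\beta$.
\item[(d)] For all $j,l<k$, the map $H_{j,l}=h_{a_\alpha(j),a_\alpha(l)}\in\cR\cup\{\id\}$ does not depend on $\alpha$.
\end{enumerate}
For (b), note that only finitely many of the given tuples meet $D$. For (c) we use the regularity of $\kappa$, and for (d) the countability of $\cR$.

Each map $H_{j_i,l}\circ r_i$ belongs to $\cR$. By $(\dagger)$ and (c), there are $\alpha<\beta$ such that for all $i<n$ and $l<k$,
$$h_{a_\alpha(j_i),a_\beta(l)}=H_{j_i,l}\circ r_i=h_{a_\beta(j_i),a_\beta(l)}\circ r_i.$$
This is \eqref{imitate} for $\xi\in a_\beta$. For $\xi\in D$, both sides of \eqref{imitate} are $\zero$, by (c).
\end{proof}

\begin{thm}\label{main}
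\mbox{}
\begin{enumerate}
\item For every space $X$,
$$s(C_p(X)^\omega)\le s(C_p(X))^+\quad\text{and}\quad\hl(C_p(X)^\omega)\le\hl(C_p(X))^+.$$
\item For every regular uncountable $\lambda$, there is a space $X$ such that
$$s(C_p(X))=\hl(C_p(X))=\lambda\quad\text{and}\quad s(C_p(X)^2)=\hl(C_p(X)^2)=\lambda^+.$$
\end{enumerate}
\end{thm}
\begin{proof}
\mbox{}

\subsubsection*{The gap is at most one cardinal}
We prove the two inequalities together. Let $\lambda$ be $s(C_p(X))$ (respectively, $\hl(C_p(X))$). In both cases, $s(C_p(X))\le\lambda$. Suppose that $(f_\alpha)_{\alpha<\lambda^{++}}$ is a discrete (respectively, right-separated) sequence in $C_p(X,\R^\omega)$. The space $\R^\omega$ has a countable base. So, after shrinking the witnesses and passing to a subsequence, we may assume that they have the form \eqref{witness}. Here $n\ge1$ and the sets $B_i$ do not depend on $\alpha$, and the points $x_{\alpha,0},\dots,x_{\alpha,n-1}$ are distinct for each $\alpha$.

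Choose $g_\alpha\in C(X)$ with $g_\alpha(x_{\alpha,i})=i$ for all $i<n$, and let
\begin{align*}
V_\alpha&=\{g\in C_p(X) : |g(x_{\alpha,i})-i|<1/2\text{ for all }i<n\},\\
\Gamma(\beta)&=\{\alpha\neq\beta : g_\beta\in V_\alpha\}.
\end{align*}
If $|\Gamma(\beta)|\le\lambda$ for all $\beta$, the free set theorem gives a set $I$ of size $\lambda^{++}$ such that $(g_\alpha)_{\alpha\in I}$ is discrete, with witnesses $V_\alpha$. This is impossible. Fix, then, $\beta$ with $|\Gamma(\beta)|\ge\lambda^+$. The open sets
$$O_i=\{x\in X : |g_\beta(x)-i|<1/2\},\qquad i<n,$$
are pairwise disjoint, and $x_{\alpha,i}\in O_i$ for all $\alpha\in\Gamma(\beta)$. By Lemma \ref{transfer}, $C_p(X)$ has a discrete (respectively, right-separated) sequence indexed by $\Gamma(\beta)$. This contradicts the choice of $\lambda$.

\subsubsection*{The gap is attained}
By Shelah's theorem and Lemma \ref{richexists}, there is a rich folding system $h$ on $\lambda^+$. Let $X=X_h$. By Theorem \ref{reduction},
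$$s(C_p(X))\le\hl(C_p(X))\le\lambda\quad\text{and}\quad\lambda^+\le s(C_p(X)^2)\le\hl(C_p(X)^2).$$
By the first part of the theorem, $\lambda^+\le s(C_p(X))^+$ and $\hl(C_p(X)^2)\le\hl(C_p(X))^+\le\lambda^+$. Hence all of the displayed inequalities are equalities.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main}(2) applies to every infinite $\lambda$ for which a strong coloring exists. By a theorem of Todor\v{c}evi\'c \cite[Chapter 1]{Tod89}, this includes $\lambda=\aleph_0$ when $\mathfrak{b}=\aleph_1$, that is, when some subset of $\omega^\omega$ of size $\aleph_1$ is unbounded with respect to eventual domination. So, if compactness is not required, this weak consequence of \textsf{CH} already gives a hereditarily Lindel\"of $C_p(X)$ whose square has uncountable spread.
\end{rem}

\begin{rem}
In all of our examples, $s(X^3)>\hl(C_p(X))$, by Theorem \ref{reduction}(1). Thus, the exponent $2$ in the inequality $\hd(X^2)\le\hl(C_p(X))$, quoted in the introduction, cannot be raised.
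\end{rem}

\end{document}
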